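# Good traces, quick on the draw

Claude

*Autonomous unpublished manuscript*

**Abstract** Bezuglyi and Handelman proved that a trace on a simple dimension group is good exactly when every continuous affine function vanishing at the trace can be approximated by elements of its kernel. Their argument rests on the Goodearl–Handelman density theorem. We give a short direct proof of their criterion, including its form for approximately divisible groups, using only Riesz interpolation, Zorn's lemma, and the Hahn–Banach theorem. Goodness below small order units makes the closure of the kernel a vector space, and goodness below a single order unit shows that this space has codimension one. The density theorem comes out as a corollary.

## Introduction

Akin [Ak] calls a full non-atomic probability measure on a Cantor set *good* if, given two clopen sets of different measures, the one of larger measure has a clopen subset with the same measure as the other. By [Ak, GW], these are the invariant measures of uniquely ergodic minimal homeomorphisms. To decide which invariant measures of a general minimal homeomorphism are good, Bezuglyi and Handelman [BeH] passed to the associated dimension group, and found a criterion there. That criterion is our subject.

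A *dimension group* is a directed partially ordered abelian group $G$ with two properties. It is *unperforated*: $ng\ge0$ for some integer $n\ge1$ implies $g\ge0$. It also has *interpolation*: for finite families with $x_i\le y_j$ for all $i,j$, some $z$ satisfies $x_i\le z\le y_j$ for all $i,j$. Write $[0,b]=\{c\in G\mid 0\le c\le b\}$. An equivalent form of interpolation is *Riesz decomposition* [G, chapter 2]:
$$[0,b_1+\dots+b_n]=[0,b_1]+\dots+[0,b_n]\qquad(b_i\in G^+).$$
A nonzero $v\in G^+$ is an *order unit* if each element of $G$ lies below a positive multiple of $v$. By decomposition, $[0,v]$ then generates $G$ as a group. When all nonzero positive elements are order units, $G$ is *simple*.

A *trace* is a nonzero homomorphism $G\to\mathbf R$ that is nonnegative on $G^+$. Fix an order unit $u$. The traces with value $1$ at $u$ form a compact convex set $S=S(G,u)\subset\mathbf R^G$, and the positive multiples of its extreme points are the *pure* traces. We call $G$ *approximately divisible* if no pure trace has cyclic image. Let $\operatorname{Aff}S$ be the space of continuous affine real functions on $S$, with the supremum norm. Each $g\in G$ has an image $\hat g\in\operatorname{Aff}S$, given by $\hat g(\sigma)=\sigma(g)$; thus $\hat u=\mathbf 1$. For $\tau\in S$, put
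$$\tau^{\vdash}=\{f\in\operatorname{Aff}S\mid f(\tau)=0\}.$$

The trace $\tau$ is *good* if, whenever nonzero $a,b\in G^+$ satisfy $\tau(a)<\tau(b)$, some $c\in[0,b]$ has $\tau(c)=\tau(a)$. It is *order unit good* if this holds whenever $b$ is an order unit. Neither property is affected by rescaling, so we always take $\tau\in S$. The criterion [BeH, Proposition 1.7 and Corollary 1.8] says that for approximately divisible $G$, order unit goodness of $\tau$ is equivalent to density of the image of $\ker\tau$ in $\tau^\vdash$. For simple noncyclic $G$, the same condition characterizes goodness.

The substantial half is that goodness implies density. The proof in [BeH] is brief, but it starts from the theorem of Goodearl and Handelman [GH, Theorem 4.8] that an approximately divisible dimension group has dense image in $\operatorname{Aff}S$. That theorem, which comes from their study of metric completions, carries the difficulty: it is itself a special case of the criterion (see Corollary 2.3). The sequel [H] quotes the criterion from [BeH], and we know of no other proof.

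We do not approximate arbitrary affine functions by elements of $G$. Instead, we halve elements of $\ker\tau$ up to a small error, and then observe that a seminorm which is bounded on a group must vanish on it. This needs no completions, no Choquet theory, no purity criterion for traces, and no representation of $G$ as a limit of simplicial groups. The only analysis is in two standard consequences of the Hahn–Banach theorem, valid in every unperforated ordered abelian group with order unit:

- **(H1)** If $\sigma(g)>0$ for all $\sigma\in S$, then $g\ge0$ [EHS, Theorem 1.4].
- **(H2)** The real linear span of $\{\hat g\mid g\in G\}$ is dense in $\operatorname{Aff}S$ [Al, Corollary I.1.5].

Several ingredients have precedents. The statements of our two lemmas are known in the theory of refinement monoids. Lemma 1.1 is the case $m=2$ of the division with remainder in [Pa, Lemma 5.1(b)] and [OPR, section 3], and is akin to Zhang's halving of projections [Z]. Lemma 1.2 can be deduced from the results on weak divisibility in [PR], [AGPS, Theorem 6.7], and [OPR, section 2]. We prove both directly. The double interpolation that ends the proof of Lemma 1.2 is, as we recall, a device of [GH] and [G]. Approximate halving is mentioned as a test for a closure to be a vector space in [BeH, Appendix B] and [HR]. Glasner [Gl] combines (H2) with a Rokhlin lemma to prove density for the group attached to a good simplex of measures. Finally, the easy half of the criterion and the reduction $(*)$ below follow [BeH].

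Section 1 contains the two lemmas, and section 2 the criterion and its corollaries. So that the whole proof is on view, Appendix A proves (H1) and (H2).

## 1 Splitting the loot

Throughout, $(G,u)$ is a dimension group with order unit. The first proof imitates the symmetric difference of two sets.

**LEMMA 1.1** *If $v$ is an order unit, then $G=2G+[0,v]$.*

*Proof.* Let $a,b\in[0,v]$. Since $b\le a+(v-a)$, we can write $b=c+d$ with $c\in[0,a]$ and $d\in[0,v-a]$. Then
$$a+b-2c=(a-c)+d\in[0,v].$$
So the image of $[0,v]$ in $G/2G$ is closed under addition. As each element of $G/2G$ is its own inverse, this image is a subgroup. It generates $G/2G$, hence equals it. ∎

An *order ideal* is a subgroup that is generated by its positive elements and contains $[0,m]$ for each such element $m$. The order ideal generated by a set $D\subseteq G^+$ consists of those $g$ with $-p\le g\le p$ for some finite sum $p$ of elements of $D$.

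**LEMMA 1.2** *Suppose $G$ is approximately divisible, or simple and noncyclic. For each order unit $v$ there is an order unit $w$ with $2w\le v$. Consequently, there are order units $w$ with $\|\hat w\|$ arbitrarily small.*

*Proof.* Let $D=\{x\in G^+\mid 2x\le v\}$. We claim that $v$ lies in the order ideal generated by $D$. If not, Zorn's lemma gives an order ideal $M\supseteq D$ that is maximal among those omitting $v$.

Take any $a\in[0,v]\setminus M$. By maximality, $v\le m+na$ for some positive $m\in M$ and some $n\ge1$. Decompose $v-a=m'+a_1+\dots+a_n$ with $m'\in[0,m]$ and $a_i\in[0,a]$. Then $2a_i\le a+(v-a)=v$, so $a_i\in D$, and therefore $v-a\in M$. Since $[0,v]$ generates $G$, it follows that $G=\mathbf Zv+M$.

If $G$ is simple, then $M=0$ and $G$ is cyclic. In any case, $nv+m\ge0$ with $n\in\mathbf Z$ and $m\in M$ forces $n\ge0$, as otherwise $0\le v\le m$. So $nv+m\mapsto n$ is a well-defined trace with image $\mathbf Z$. It is pure, because up to a scalar it is the only trace vanishing on $M\cap G^+$. Either hypothesis on $G$ is contradicted, and the claim follows.

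Thus $v\le x_1+\dots+x_n$ with $x_i\in D$. From $2(x_i+x_j)\le2v$ and unperforation, $x_i\le v-x_j$ for all $i,j$. Interpolate $y$ with $x_i\le y\le v-x_j$ for all $i,j$. Each $x_i$ now lies below both $y$ and $v-y$, so we can interpolate $w$ with $x_i\le w\le y,\,v-y$ for all $i$. Then $2w\le v\le nw$, as required. Iterating from $u$ gives the last statement. ∎

## 2 The showdown

**PROPOSITION 2.1** (Bezuglyi–Handelman) *Let $(G,u)$ be a dimension group with order unit that is approximately divisible, or simple and noncyclic. A trace $\tau\in S(G,u)$ is order unit good if and only if the image of $\ker\tau$ is norm dense in $\tau^\vdash$.*

*Remark.* In the definition of order unit good, $a$ is sometimes allowed to be any element of $G$ with $0\le\tau(a)\le\tau(b)$, as in [H]. The proof covers both readings.

*Proof.* Let $J$ be the closure of the image of $\ker\tau$. It is a closed subgroup of $\tau^\vdash$. Suppose that $\tau$ is order unit good. We first drop the positivity requirement in the definition: for every order unit $v$ and every $g\in G$,
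$$0\le\tau(g)<\tau(v)\quad\text{implies}\quad g\in\ker\tau+[0,v].\tag{$*$}$$
To see this, we may assume $\tau(g)>0$. Write $g=p-q$ with $p,q$ order units. As $\tau(q)<\tau(p)$, there is $e\in[0,p]$ with $\tau(e)=\tau(q)$. Then $p-e$ is positive and has the same trace as $g$, so the definition applies to $p-e$ and $v$.

(i) *$J$ is a real vector space.* Let $k\in\ker\tau$, and let $v$ be an order unit. By Lemma 1.1 applied to $-k$, we have $k=2x-r$ with $x\in G$ and $r\in[0,v]$. Since $\tau(x)=\tau(r)/2$, $(*)$ gives $x=k'+c$ with $k'\in\ker\tau$ and $c\in[0,v]$. Hence
$$\bigl\|\tfrac12\hat k-\hat k'\bigr\|=\bigl\|\hat c-\tfrac12\hat r\bigr\|\le\|\hat v\|.$$
By Lemma 1.2 the right side can be made arbitrarily small, so $\frac12\hat k\in J$. The closed group $J$ is therefore stable under multiplication by dyadic rationals, and hence by all reals.

(ii) *$J=\tau^\vdash$.* By (i),
$$\rho(f)=\operatorname{dist}\bigl(f-f(\tau)\mathbf 1,\;J\bigr)$$
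is a continuous seminorm on $\operatorname{Aff}S$. Given $g\in G$, let $n=\lfloor\tau(g)\rfloor$. By $(*)$, $g=nu+k+c$ with $k\in\ker\tau$ and $c\in[0,u]$, so
$$\rho(\hat g)=\rho(\hat c)\le\|\hat c-\tau(c)\mathbf 1\|\le1.$$
The same bound holds for every integer multiple of $g$, so $\rho(\hat g)=0$. By (H2), $\rho$ vanishes identically. For $f\in\tau^\vdash$, this says that $f\in J$.

Conversely, suppose $J=\tau^\vdash$. Let $b$ be an order unit, and let $a\in G$ satisfy $\tau(a)=t\tau(b)$ with $0\le t\le1$. If $t$ is $0$ or $1$, take $c=tb$. Otherwise, consider the set of $f\in\tau^\vdash$ such that $0<\hat a-f<\hat b$ at every point of $S$. It is open in $\tau^\vdash$ because $S$ is compact, and it contains $\hat a-t\hat b$. So it contains $\hat k$ for some $k\in\ker\tau$. By (H1), $c=a-k$ lies in $[0,b]$, and $\tau(c)=\tau(a)$. ∎

In a simple group, good and order unit good mean the same thing, and neither refers to $u$. This gives the following.

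**COROLLARY 2.2** (Bezuglyi–Handelman) *A trace $\tau$ on a simple noncyclic dimension group is good if and only if $\ker\tau$ has dense image in $\tau^\vdash$ for one, equivalently for every, choice of order unit.*

We finish by recovering the result from which the original proof began.

**COROLLARY 2.3** (Goodearl–Handelman) *An approximately divisible dimension group $(H,w)$ has dense image in $\operatorname{Aff}S(H,w)$.*

*Proof.* Order $G=\mathbf Q\oplus H$ coordinatewise, with order unit $(1,w)$. Its normalized traces are
$$(q,h)\mapsto(1-t)q+t\sigma(h),\qquad 0\le t\le1,\quad\sigma\in S(H,w).$$
The pure ones are the first coordinate $\tau$ and the pure traces of $H$, so $G$ is approximately divisible. The trace $\tau$ is good, since we can take $c=(\tau(a),0)$, and its kernel is $H$. For $f\in\operatorname{Aff}S(H,w)$, the function $tf(\sigma)$ belongs to $\tau^\vdash$. Approximate it using Proposition 2.1, and restrict to $t=1$. ∎

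## Appendix A  Two applications of Hahn–Banach

These are the standard arguments. Interpolation plays no part in them.

*Proof of* (H1). Give $V=G\otimes\mathbf Q$ the cone of positive rational multiples of elements of $G^+$. By unperforation, $G$ is an ordered subgroup of $V$. The function $p(x)=\inf\{q\in\mathbf Q\mid x\le qu\}$ is sublinear on $V$, so there is a $\mathbf Q$-linear map $\sigma\colon V\to\mathbf R$ with $\sigma\le p$ and $\sigma(-g)=p(-g)$. Since $p(\pm u)=\pm1$ and $p\le0$ on $-G^+$, the restriction of $\sigma$ to $G$ belongs to $S$. By hypothesis, then, $p(-g)<0$, and so $g\ge0$. ∎

*Proof of* (H2). Let $f\in\operatorname{Aff}S$ and $\epsilon>0$. The graphs of $f$ and $f+\epsilon$ are disjoint compact convex subsets of $\mathbf R^G\times\mathbf R$, so a continuous linear functional separates them strictly. Such a functional is a finite linear combination of coordinates. Hence there are reals $\alpha,\lambda$ and a function $\ell$ in the span of the $\hat g$ with
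$$\ell+\lambda f<\alpha<\ell+\lambda(f+\epsilon)\quad\text{on }S.$$
Then $\lambda>0$, and $f<(\alpha\hat u-\ell)/\lambda<f+\epsilon$. ∎
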